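\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Adv}{\mathrm{Advance}}

\title{Multispin Coding Beyond One Update per Bit\\ for Nonequilibrium Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multispin coding of nonequilibrium reweighting performs of order $W$ Monte Carlo steps per operation on $W$-bit words. We give a table-based coding that performs of order $W^{1+1/d}$ steps per operation in $d$ dimensions, hence $W^{3/2}$ for the driven diffusive lattice gas. It applies to finite-range random sequential dynamics at any temperature. Configurations and histograms of incremental weights have exactly the required joint distribution, and different paths are independent. We prove that the exponent is optimal among codings that execute the steps in causally ordered batches. A variant without tables gives exact independent paths at the usual multispin rate, up to a power of $\log W$. The results are asymptotic operation counts.

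\medskip\noindent
\emph{Keywords:} multispin coding; nonequilibrium reweighting; exact simulation; lattice gas.
\end{abstract}

\section{Introduction}

In a nonequilibrium Monte Carlo simulation the update rule is part of the model. One cannot exchange it for a rule that relaxes faster, so it matters how cheaply a prescribed dynamics can be generated.

For discrete spins the standard tool is multispin coding \cite{bhanot,michael}, in which a few logical operations update the $W$ bits of a word together. Later work has lowered the cost of the random bits \cite{fernandez,watanabe} and has used look-up tables to treat continuous couplings \cite{chilin}. In all these codes a bit advances by at most one update per operation, so the gain is $O(W)$. Random sequential updating adds a difficulty. Replicas stored in one word share their sequence of sites, which correlates them \cite{marinari}, while sublattice updates and the usual domain decompositions change the dynamics \cite{kelling,arampatzis}. Rejection-free methods \cite{bkl} are exact, but spend at least one operation per accepted move. Exact simulation in less than constant time per event is known for well-mixed populations \cite{berenbrink,petrack}, by arguments that rely on the absence of a lattice.

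Nonequilibrium reweighting \cite{lee05,bojesen} turns paths sampled at one temperature and drive into averages at others. Lee and Okabe \cite{lee06} observed that the weight of a path depends only on a small histogram. They gave a multispin coding of both the dynamics and the histogram for the driven lattice gas of Katz, Lebowitz and Spohn (KLS) \cite{katz}. It costs $\Theta(1/W)$ operations per step, and they measured a gain of 40 to 60 at $W=64$.

In this paper we lower the cost to $O(W^{-1-1/d})$. At the same time we remove the correlation between paths and the rounding of probabilities. The idea is to sample a whole space-time block by one look-up. A block of side $\ell$ holds of order $\ell^{d+1}$ steps, but only $O(\ell^d)$ bits enter and leave it. For deterministic synchronous rules such tabulation is classical \cite{arlazarov,gosper,grandjean}. Random sequential dynamics, however, has no strict light cone, so no fixed tiling respects causality. Moreover, merely drawing the sites to be updated takes a number of random bits at least proportional to the number of steps. We therefore cut space-time along a random front described by $O(1)$ bits per site, and sum over the sequence of updates inside each block. The front combines the short time slices of Harris \cite{harris}, the local times of Lubachevsky \cite{lubachevsky} and the path counting of Lipschitz percolation \cite{dirr}. We know of no earlier exact algorithm for general random sequential lattice dynamics whose gain grows faster than $W$.

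Section~\ref{sec:model} defines the models, and Sec.~\ref{sec:rew} states what reweighting requires of a simulation. The coding is constructed in Sec.~\ref{sec:coding}. Section~\ref{sec:result} proves the cost bounds and their optimality, and Sec.~\ref{sec:summary} discusses their limits.

\section{Model}
\label{sec:model}

Consider a periodic lattice with sides $L_1,\dots,L_d$ and $N$ sites, each carrying a variable $\sigma_x$ with finitely many values. Distances are taken in the maximum norm. One Monte Carlo step, also called an \emph{attempt}, draws a uniform site $x$ and, independently, a mark $u$ from a finite set with probability $\pi_u>0$. It then applies a translation-invariant rule, determined by $u$, that reads and changes only the sites within distance $r\ge1$ of $x$. We assume that $j$ binary digits of each $\pi_u$ can be computed in time polynomial in $j$. All constants below, including those hidden in $O(\cdot)$, depend only on the model.

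In the KLS model $d=2$, $\sigma_x\in\{0,1\}$ and $\mathcal H=-4\sum_{\langle xy\rangle}\sigma_x\sigma_y$. An exchange of a particle and a hole across a random bond is accepted with probability
\begin{equation}
T_{\beta,E}=\min\bigl[1,e^{-\beta(\Delta\mathcal H-\epsilon E)}\bigr],
\end{equation}
where $\epsilon\in\{-1,0,1\}$ is the displacement along the drive $E$. The finitely many values of $T_{\beta,E}$ divide $[0,1]$ into intervals. The mark consists of the direction of the bond and the interval containing a uniform random number. The assumptions then hold with $r=2$, for example when $\beta$ is rational and $E$ is rational or infinite. Ising and Potts models with Metropolis or heat-bath updates are covered in the same way.

Our machine performs arithmetic, shifts, logical operations and memory accesses on $W$-bit words at unit cost. It also draws up to $W$ fair random bits at unit cost. We take $W\ge8$, and assume that $N$ and the length of a path are at most $2^{W/2}$. Exact sampling of irrational probabilities occasionally needs arbitrarily many digits. Such work is done on a scratch tape and is charged in full.

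\section{Nonequilibrium Reweighting}
\label{sec:rew}

We recall the formulation of Ref.~\cite{lee06}. Each attempt increases one of the counters $h_0,\dots,h_s$ by one. The counter is determined by the mark and by the variables that the attempt reads. For the KLS model, $h_0$ counts attempts with nothing to exchange. The other counters are indexed by $\Delta\mathcal H$, $\epsilon$ and the decision. The incremental weight $\delta w_i$ is $T_{\beta',E'}/T_{\beta,E}$ for an acceptance and $(1-T_{\beta',E'})/(1-T_{\beta,E})$ for a rejection. If every decision possible at $(\beta',E')$ is possible at $(\beta,E)$, then
\begin{equation}
\langle Q(t)\rangle_{\beta',E'}=\Ex_{\beta,E}\bigl[w_t\,Q(\sigma(t))\bigr],
\qquad w_t=\prod_{i=1}^s(\delta w_i)^{h_i(t)} .
\label{eq:weight}
\end{equation}

Suppose that measurements are made every $m$ steps. We call a simulation \emph{exact} if the pairs $(\sigma(t),h(t))$, $t=m,2m,\dots$, have the same joint distribution as under step-by-step updating. An exact simulation supplies Eq.~(\ref{eq:weight}) for all targets $(\beta',E')$ at once. It need not produce the individual steps.

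Independence of the paths also matters. Let $W$ paths share a sequence of sites $X$ and be otherwise independent. Their average of $Y=w_tQ$ has variance
\begin{equation}
\mathrm{Var}\bigl(\Ex[Y|X]\bigr)+\frac1W\,\Ex\bigl[\mathrm{Var}(Y|X)\bigr].
\end{equation}
The first term does not decrease with $W$. For independent paths both terms are divided by $W$.

\section{Coding Techniques}
\label{sec:coding}

We first work in continuous time, with marked attempts arriving at each site as a Poisson process of rate one. We return to a fixed number of steps in Sec.~\ref{sec:discrete}.

Put $R=2r$, and call two distinct sites \emph{neighbors} if their distance is at most $R$. Attempts at distinct sites that are not neighbors commute, and so do their effects on $h$. Fix an integer $\lambda\ge1$ and set
\begin{equation}
D=(2R+1)^d,\qquad \tau_0=(4D)^{-2},\qquad \rho_0=2\lambda R,\qquad \ell=\rho_0+R .
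\end{equation}
A \emph{round} consists of $\lambda$ time slots of length $\tau\in[\tau_0/2,\tau_0]$. The number $\tau$ will be a ratio of word-size integers, so each of its digits costs $O(1)$ operations. We assume $L_i\ge4\ell$ and divide the lattice into a grid of \emph{boxes} with sides between $\ell$ and $2\ell-1$.

\subsection{Coding of the update front}

The \emph{cell} $(x,k)$, $1\le k\le\lambda$, contains the attempts at site $x$ in slot $k$. It is \emph{busy} if it contains any, and \emph{empty} otherwise. Cells are busy independently, with probability $1-e^{-\tau}\le\tau_0$. We draw two kinds of arrows:
\begin{itemize}
\item from $(x,k)$ to $(y,k-1)$, if $k\ge2$ and $y$ is $x$ or a neighbor of $x$;
\item from $(x,k)$ to $(y,k)$, if $(x,k)$ is busy and $y$ is a neighbor of $x$.
\end{itemize}
A \emph{piece} is either one empty cell or a maximal set of busy cells in one slot that is connected through neighbors. An arrow between different pieces either lowers the slot or goes from a busy piece to an empty cell of the same slot. These arrows therefore form no cycle of pieces.

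We execute the pieces one at a time. A piece is \emph{ready} if it has not been executed and all arrows leaving it end in executed cells. If only ready pieces are executed, the executed set stays closed under arrows. It then has the form $\{(x,k):k\le f(x)\}$, where
\begin{equation}
0\le f(x)\le\lambda,\qquad |f(x)-f(y)|\le1\quad\text{for neighbors }x,y .
\label{eq:lip}
\end{equation}
We call $f$ the \emph{front}. We also keep a flag $a(x)$, equal to 1 if $f(x)<\lambda$ and the cell $(x,f(x)+1)$ is busy, and equal to 0 otherwise.

\begin{table}[ht]
\centering
\caption{Conditions for $S\times\{k\}$, $k\le\lambda$, to be a ready piece.}
\label{tab:ready}
\medskip
\begin{tabular}{llll}
\toprule
Piece & Set $S$ & On $S$ & On neighbors outside $S$\\
\midrule
empty & one site & $f=k-1$, $a=0$ & $f\ge k-1$\\
busy & connected & $f=k-1$, $a=1$ & $f=k$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:ready} identifies the ready pieces from $f$ and $a$ alone. In its second row $S$ is automatically maximal. Indeed, an adjacent executed cell of slot $k$ must be empty, since otherwise it would have an arrow to an unexecuted cell.

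A round starts with $f=0$ and independently drawn flags. A ready piece $S\times\{k\}$ is executed as follows.
\begin{enumerate}
\item If it is busy, draw for each site of $S$ a Poisson number of attempts with parameter $\tau$, conditioned to be positive. Give them independent marks and apply them to $(\sigma,h)$ in uniformly random order.
\item Set $f=k$ on $S$. Draw new flags on $S$ if $k<\lambda$, and clear them if $k=\lambda$.
\end{enumerate}
In step 1, an ordered list $(x_1,u_1),\dots,(x_n,u_n)$ with $\{x_1,\dots,x_n\}=S$ has probability
\begin{equation}
\frac{\tau^n\,\pi_{u_1}\cdots\pi_{u_n}}{n!\,(e^\tau-1)^{|S|}} .
\label{eq:list}
\end{equation}

\begin{lemma}\label{lem:exact}
Execute ready pieces until $f\equiv\lambda$, choosing each by any rule based on the earlier draws. The resulting $(\sigma,h)$ has the distribution of the continuous-time process after time $\lambda\tau$.
\end{lemma}

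\begin{proof}
Generate all the Poisson processes in advance. Reveal whether a cell is busy when its flag is needed, and reveal its contents when it is executed. The cells are independent and each choice uses only revealed information. By induction, the unexecuted cells remain independent, each conditioned only on its flag if that has been revealed. The draws in steps 1 and 2 thus have the correct conditional distributions, and we may regard them as read from these Poisson processes.

Consider two attempts at equal or neighboring sites. If they lie in one slot, they belong to one piece and are applied in time order. Otherwise a path of arrows leads from the later cell to the earlier one, which is therefore executed first. The execution order thus differs from the time order only by interchanges of commuting attempts.
\end{proof}

For a box $A$, let $A^\rho$ be the set of sites within distance $\rho$ of it. The operation $\Adv(A,\rho)$ executes ready pieces whose sites lie in $A^\rho$ until none is left. It always takes the first such piece in a fixed order of positions relative to $A$. It involves only the data on $A^{\rho+R}$. We say that $A$ is \emph{complete} when $f=\lambda$ on $A$.

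\begin{lemma}\label{lem:cone}
Let $\rho\ge\rho_0$. Whatever rule selects the earlier pieces of a round, the probability that $\Adv(A,\rho)$ is run and leaves $A$ incomplete is at most $|A|\,2^{-\rho/R}$.
\end{lemma}

\begin{proof}
Use the Poisson processes of the preceding proof. The cells reachable by arrows from $A\times\{\lambda\}$ form a union of pieces. If one of these pieces is unexecuted, following arrows between unexecuted pieces leads to a ready one. Hence $\Adv(A,\rho)$ completes $A$ unless some path of arrows from $A\times\{\lambda\}$ leaves $A^\rho$.

Such a path can be taken self-avoiding, and it has at least $n=\lceil\rho/R\rceil\ge2\lambda$ arrows. Fewer than $\lambda$ of its first $n$ arrows lower the slot. At least $n/2$ of them therefore start from distinct busy cells. There are at most $|A|(2D)^n$ candidates for these $n$ arrows, so the probability is at most $|A|(2D)^n\tau_0^{n/2}=|A|2^{-n}$.
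\end{proof}

\subsection{Exact look-up tables}

A finite table with equally likely entries represents only rational probabilities. We avoid rounding by leaving a few entries undecided. This is a form of the standard digit-by-digit sampling method \cite{knuth}, and we state the bounds we need.

\begin{lemma}\label{lem:table}
Let $P$ be a distribution on a countable set, let $G\ge2$, and let $\kappa\ge0$ be a constant. Suppose that for each $j\ge1$ one can list, in $Gj^\kappa$ bit operations, dyadic numbers $0\le P_j(y)\le P(y)$ with sum at least $1-2^{-j}$.
\begin{itemize}
\item[(a)] $P$ can be sampled exactly by a routine that reaches its $j$th stage with probability at most $2^{1-j}$ and spends $(Gj)^{O(1)}$ bit operations there.
\item[(b)] For some $J=O(\log G)$, the first $J$ stages can be replaced by one look-up at a random address of $O(\log G)$ bits, and the later stages have expected cost $O(1)$. The table is built in $G^{O(1)}$ operations.
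\end{itemize}
\end{lemma}

\begin{proof}
Round $P_{j+1}$ down to multiples of $2^{-\nu_j}$, where $\nu_j=j+1+\lceil\log_2(G(j+1)^\kappa)\rceil$. The list has at most $G(j+1)^\kappa$ terms, so the lost mass is at most $2^{-j-1}$. Let $\tilde P_j$ be the pointwise maximum of the first $j$ rounded lists, and put $\tilde P_0=0$. Then $\tilde P_j$ increases to $P$, has mass at least $1-2^{-j}$, and takes values that are multiples of $2^{-\nu_j}$.

For $j=1,2,\dots$ in turn, lay intervals of length $\tilde P_j(y)-\tilde P_{j-1}(y)$ and label $y$ end to end in $[0,1)$. The label at a uniform point $\xi$ has distribution $P$. Stage $j$ computes the intervals of the first $j$ generations and stops if $\xi$ lies in one of them. The first $\nu_j$ bits of $\xi$ decide this and determine the label. This proves (a).

For (b), choose $J=O(\log G)$ so that $\sum_{j>J}2^{1-j}(Gj)^{O(1)}\le1$. For each string of $\nu_J$ bits, store its label or the symbol ``undecided''. In the latter case the routine continues from stage $J+1$ with the same $\xi$.
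\end{proof}

Part (a), with constant $G$, draws a flag, a mark or the number of attempts in a busy cell. Random orders are drawn by shuffling, with uniform integers obtained by rejection. In this way $\Adv(A,\rho)$ can be run \emph{directly}, without a table.

Let $v=\lambda|A^\rho|$, and let $n$ be the number of attempts that $\Adv(A,\rho)$ executes. The flags determine which cells are executed. Given the flags, the counts in busy cells are independent, and each count $n'$ has $\Ex\,2^{n'}=e^\tau+1\le4$. From any starting state, therefore,
\begin{equation}
\Ex\,2^n\le4^v .
\label{eq:count}
\end{equation}
Write $\|Z\|_p=(\Ex Z^p)^{1/p}$. For $\rho\ge\rho_0$ we have $v=\rho^{O(1)}$, and Eq.~(\ref{eq:count}) gives $\|n\|_p=O(v+p)$. Each draw uses a number of stages or rejections with a geometric tail, and the remaining work is polynomial in $\rho$ and $n$. By Minkowski's inequality, the number $Z_\rho$ of bit operations in a direct run satisfies, from any starting state,
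\begin{equation}
\|Z_\rho\|_p\le(p\rho)^{O(1)}\qquad(p\ge1,\ \rho\ge\rho_0).
\label{eq:direct}
\end{equation}

\subsection{Block coding of the update and the histogram}

The \emph{record} of a box lists $\sigma$ and $a$ on the box, the value of $f$ at one corner, and the differences of $f$ along a fixed spanning tree. By Eq.~(\ref{eq:lip}) it has $O(\ell^d)$ bits. The \emph{window} of $A$ consists of $A$ and the $3^d-1$ boxes around it, and it contains $A^{\rho_0+R}$. Thus $\Adv(A,\rho_0)$ is a random map with $2^{O(\ell^d)}$ possible inputs, namely the shapes and records of these boxes. Its output consists of the new records and the increment of $h$.

\begin{lemma}\label{lem:window}
For each input, the distribution of this output satisfies the hypothesis of Lemma~\ref{lem:table} with $G=2^{O(\ell^d)}$.
\end{lemma}

\begin{proof}
Here $v=O(\ell^{d+1})$. Discard the histories with more than $n_j=2v+j+1$ attempts. By Eq.~(\ref{eq:count}) their mass is at most $2^{-j-1}$.

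Sum the other histories by a recursion over the at most $v$ executed pieces. Its state consists of the records and the increment of $h$. Within a busy piece, sum Eq.~(\ref{eq:list}) by adding one attempt at a time, keeping also the length of the list and the subset of $S$ already visited. There are at most $2^{O(\ell^d)}(n_j+1)^{s+2}$ states. The recursion therefore takes $2^{O(\ell^d)}j^{O(1)}$ additions and multiplications.

Each result is a polynomial with nonnegative coefficients and degree at most $q=O(n_j)$ in the positive numbers
\[
\pi_u,\quad \tau,\quad e^{-\tau},\quad 1-e^{-\tau},\quad (e^\tau-1)^{-1},\quad 1/i\quad(1\le i\le n_j).
\]
Replace each of these by a dyadic lower bound with relative error at most $2^{-j-1}/q$, and run the recursion in exact arithmetic. All numbers have a length polynomial in $\ell$ and $j$. The results are lower bounds on the true probabilities, with total mass at least $(1-2^{-j-1})^2\ge1-2^{-j}$.
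\end{proof}

Drawing the initial flags of a box satisfies the same hypothesis. Hence there is a constant $c\ge4^d$ such that the tables for all inputs can be built and stored with at most $2^{c\ell^d}$ operations and words. Since $J=O(\ell^d)$, the tabulated increments of $h$ are polynomial in $\ell$, and an entry has $O(\ell^d)$ bits. We require $c\ell^d\le W/2$, so that an entry occupies $O(1)$ words.

One round is performed as follows.
\begin{enumerate}
\item For each box, set $f=0$ and draw its flags from the table.
\item For each box $A$ in turn:
\begin{itemize}
\item[a)] Sample $\Adv(A,\rho_0)$ from the table, write back the records and add the increment to $h$.
\item[b)] While $A$ is incomplete, run $\Adv(A,\rho)$ directly for $\rho=\rho_0+1,\rho_0+2,\dots$.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lem:round}
This procedure advances the continuous-time process exactly by time $\lambda\tau$. On average it uses $O(N/\ell^d)$ operations and $O(N)$ random bits.
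\end{lemma}

\begin{proof}
Step 2a has the same output distribution as a direct run, and later steps depend only on that output. Lemmas~\ref{lem:exact} and \ref{lem:cone} therefore apply. Step 2b ends at the latest when $A^\rho$ is the whole lattice, so the round ends with $f\equiv\lambda$.

By Lemma~\ref{lem:table}(b), steps 1 and 2a use on average $O(1)$ operations and $O(\ell^d)$ random bits per box. Step 2b reaches radius $\rho$ with probability at most $(2\ell)^d2^{-(\rho-1)/R}$, and this event is decided before that run starts. By Eq.~(\ref{eq:direct}) and $\ell\le2\rho$, the expected cost of step 2b is at most
\[
\sum_{\rho>\rho_0}\rho^{O(1)}\,2^{-(\rho-1)/R}=O(1)
\]
per box, uniformly in $\ell$ and $N$. There are at most $N/\ell^d$ boxes.
\end{proof}

\subsection{Coding of a fixed number of steps}
\label{sec:discrete}

Let $m\ge\max(N\lambda,25)$ and set
\begin{equation}
\mu=m-2\lceil\sqrt m\,\rceil,\qquad
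K=\Bigl\lceil\frac{\mu}{N\lambda\tau_0}\Bigr\rceil,\qquad
\tau=\frac{\mu}{N\lambda K}.
\end{equation}
Since $\mu\ge m/2\ge N\lambda\tau_0$, we have $\tau\in[\tau_0/2,\tau_0]$ and $K=O(m/(N\ell))$. A path is advanced from one measurement to the next as follows.
\begin{enumerate}
\item Save $(\sigma,h)$ and run $K$ rounds. The increase $n$ of $h_0+\dots+h_s$ is the number of attempts made.
\item If $n$ exceeds $m$, abandon this trial, restore $(\sigma,h)$ and return to step 1.
\item Otherwise perform $m-n$ ordinary Monte Carlo steps.
\end{enumerate}

\begin{lemma}\label{lem:discrete}
The result has the distribution of exactly $m$ Monte Carlo steps. Each trial fails with probability at most $1/4$, and step 3 makes $O(\sqrt m)$ attempts on average.
\end{lemma}

\begin{proof}
In time order, the attempts of the continuous-time process have independent uniform sites and independent marks. Their number $n$ in $K$ rounds is Poisson with mean $\mu$ and is independent of this sequence. Given $n$, the pair $(\sigma,h)$ thus has the distribution of $n$ ordinary steps. Acceptance depends only on $n$, so step 3 yields the distribution of $m$ steps. Chebyshev's inequality gives $\Pr(n>m)\le\mu/(4m)\le1/4$. Finally,
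\[
\Ex[m-n\mid n\le m]\le\tfrac43\bigl(m-\mu+\sqrt\mu\bigr)=O(\sqrt m).\qedhere
\]
\end{proof}

\section{Result}
\label{sec:result}

We count the cost of advancing packed configurations and their histograms. Preparing initial states and evaluating $Q$ are separate costs.

\begin{theorem}\label{thm:main}
For each model of Sec.~\ref{sec:model} there is a constant $b_0$ with the following property. Let
\[
b_0\le b\le W/2,\qquad L_i>b^{1/d},\qquad m\ge\max\bigl(Nb^{1/d},\,b^{2+2/d}\bigr).
\]
After a precomputation using $O(2^b)$ operations and words, any number of independent paths can be simulated exactly. Each interval of $m$ steps of a path, including its histogram, takes on average
\begin{equation}
O\bigl(m/b^{1+1/d}\bigr)\ \text{operations}\qquad\text{and}\qquad O\bigl(m/b^{1/d}\bigr)\ \text{random bits}.
\end{equation}
\end{theorem}

\begin{proof}
Take the largest $\lambda$ with $c\ell^d\le b$. For $b_0$ large it exists, and $\ell=\Theta(b^{1/d})$, $4\ell\le L_i$ and $m\ge\max(N\lambda,25)$. Lemmas~\ref{lem:round} and \ref{lem:discrete}, applied to successive intervals, give exactness. The tables are deterministic and each path uses its own random bits, so the paths are independent.

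The expected number of trials is at most $4/3$. An ordinary step on packed records has expected cost $O(1)$. The expected cost of an interval is therefore
\[
O\bigl(KN/\ell^d+\sqrt m\bigr)=O\bigl(m/\ell^{d+1}+\sqrt m\bigr)=O\bigl(m/b^{1+1/d}\bigr).
\]
The expected number of random bits is $O(KN+\sqrt m\log N)$. This is $O(m/b^{1/d})$, because $N\le m$ and $b^{1/d}\le m^{1/4}$.
\end{proof}

With $b$ proportional to $W$, a step costs $O(W^{-1-1/d})$ operations. For the KLS model this improves on Ref.~\cite{lee06} by a factor of order $\sqrt W$, at finite or infinite drive. For $M$ steps in total over all paths, the choice $b=\lfloor\frac12\log_2M\rfloor$ makes the precomputation negligible. Under the hypotheses of the theorem the whole cost is then $O(M/(\log M)^{1+1/d})$. No mixing property has been used, so the bound also holds at a critical point.

When large tables are unavailable, the front still gives exact independent paths at nearly the usual multispin rate.

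\begin{theorem}\label{thm:free}
Let $L_i\ge12R$ and $m\ge\max(N,W^2)$. Without look-up tables, $W$ independent paths can be advanced exactly by $m$ steps each in $m(\log W)^{O(1)}$ expected operations.
\end{theorem}

\begin{proof}
Take $\lambda=1$, so that $\ell=3R$. Store $(\sigma,f,a)$ site by site, with one path in each bit position. A \emph{task} is step 1 or step 2 of a round for one box, with everything run directly. Let $Z$ be its number of bit operations. Equation~(\ref{eq:direct}) and Lemmas~\ref{lem:cone} and \ref{lem:table}(a) give, for $p\ge2$ and some constant $C$,
\[
\|Z\|_p\le\sum_{\rho\ge\rho_0}(p\rho)^{O(1)}\,2^{-\rho/(Rp)}\le p^C .
\]
Put $p=2\lceil\log_2W\rceil$ and $U=\lceil2p^C\rceil$. Markov's inequality gives $\Pr(Z>U)\le W^{-2}$ and $\Ex[Z\,\mathbf 1_{Z>U}]\le UW^{-2}$.

The first $U$ bit operations involve only sites within distance $O(U)$ of the box, at most $U$ random bits, and at most $U$ digits of $\tau$. They can therefore be unrolled into a Boolean circuit with $U^{O(1)}$ gates, one circuit for each kind of task and shape of box. We let the circuit report whether the task has finished, and leave the data unchanged if it has not. Evaluate it on all paths by bitwise operations, using independent random words. Rerun each unfinished path alone, starting with the same random bits. Every path then undergoes exactly the direct routine with its own random bits. By the two tail bounds, finding and rerunning the unfinished paths costs $U^{O(1)}$ on average.

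Accumulate the increments of $h$ produced by the circuits in counters of $O(\log(UW))$ words, again with one path per bit position. Transfer them to ordinary counters every $W$ tasks and at the end of each trial. This adds $O(\log W)$ operations per task and $O(W\log W)$ per trial.

A trial has $O(m)$ tasks. We repeat it, under a mask, for the paths that have not yet succeeded. By Lemma~\ref{lem:discrete} this takes $O(\log W)$ repetitions on average. The final ordinary steps cost $O(W\sqrt m)=O(m)$ in total.
\end{proof}

We finally show that the exponent in Theorem~\ref{thm:main} cannot be raised by a better choice of blocks. A \emph{batch scheme of width $B$} divides the attempts of one or more paths into an ordered sequence of batches, subject to two conditions.
\begin{itemize}
\item[(i)] The attempts of a batch are centered at no more than $B$ sites, where sites of different paths count separately.
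\item[(ii)] Of two attempts of one path at equal or nearest-neighbor sites, the earlier is never put in a later batch.
\end{itemize}
The division may depend on the entire realization, and the paths may be correlated. Ordinary multispin coding is such a scheme with $B=W$. The accepted trials and final steps in Theorem~\ref{thm:main} form one with $B=b$: each use of step 2a is a batch, and every other attempt is a batch by itself. The following bound is an analogue, for a random order of updates, of the input--output bounds of Hong and Kung \cite{hong}.

\begin{theorem}\label{thm:lower}
If $L_i>B^{1/d}$ for all $i$, a batch scheme of width $B$ for paths of fixed total length $M$ uses on average at least $M/(256\,d\,B^{1+1/d})$ batches.
\end{theorem}

\begin{proof}
Let $g=\lfloor B^{1/d}\rfloor+1$ and $\theta=16dgN$. For the analysis, extend each path by $\theta$ further attempts, placed in time order in extra batches at the end. The cube $x+\{0,\dots,g-1\}^d$ has more than $B$ sites. For each $y\ne x$ in it, fix a nearest-neighbor walk from $x$ to $y$ and back, with fewer than $2dg$ steps. Call an original attempt at $x$ \emph{good} if the next $\theta$ attempts of its path have two properties. They contain, as a subsequence, the successive sites reached by each of these walks, and fewer than $64dg$ of them are at $x$.

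Match a given walk greedily. Each attempt supplies the next required site with probability $1/N$. By the Chernoff bound for a binomial variable of mean $16dg$, the matching fails with probability at most $e^{-2dg}$. The first property thus fails with probability at most $g^de^{-2dg}<1/4$. The second fails with probability at most $1/4$, by Markov's inequality. On average at least $M/2$ attempts are good.

Fix a batch and a site $x$ of one path, and take the first good attempt at $x$ in that batch, if there is one. By (i), the batch has no attempt at some site $y$ of the cube. By (ii), the batch index does not decrease along the attempts matching the walk through $y$, and at $y$ it must have increased. The attempt that returns to $x$, and all later attempts at $x$, thus lie in later batches. The batch therefore has at most $64dg$ good attempts at $x$, and at most $64dgB$ in all. The expected number of batches is at least $M/(128dgB)$, and $g\le2B^{1/d}$.
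\end{proof}

\section{Summary and Discussions}
\label{sec:summary}

We have shown that the configurations and histograms needed for nonequilibrium reweighting can be sampled exactly at a rate of order $W^{1+1/d}$ steps per operation, compared with order $W$ for multispin coding. The paths are independent, and the number of random bits per step tends to zero as $W$ grows. Among batch schemes that handle $O(W)$ sites per operation, this rate is optimal up to a constant. The lower bound does not cover methods that skip attempts or exploit special properties of a model.

The improvement is asymptotic. We have not implemented the algorithm, and we do not claim that it is faster on a 64-bit machine. Our constants were chosen to keep the proofs short; for the KLS model $\tau_0$ is about $10^{-5}$. With tables of $2^b$ words, the gain exceeds that of multispin coding only when $b$ is large compared with $W^{d/(d+1)}$. Measurements must also be at least $b^{1/d}$ sweeps apart. A spacing of this order is unavoidable at this rate if whole configurations are written out and $b$ is proportional to $W$.

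Since the weights keep their original distribution, the range of temperatures accessible from a given number of independent paths is unchanged. Finding a coding of the front with constants small enough for present hardware remains open.

\end{document}
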